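\documentclass{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{A short proof of the product Stein--Weiss theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Sawyer and Wang on the two weight
inequality
\[
\bigl\| |(x,y)|^{-\gamma} I_{\alpha,\beta}f \bigr\|_{L^q(\R^m\times\R^n)}
\le C \bigl\| |(x,y)|^{\delta} f \bigr\|_{L^p(\R^m\times\R^n)},
\]
where $I_{\alpha,\beta}$ is convolution with $|x|^{\alpha-m}|y|^{\beta-n}$.
One estimate for functions supported near the origin yields geometric decay
between dyadic shells. The only substantial result used is the unweighted
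Hardy--Littlewood--Sobolev inequality, and a single argument covers all real
$\alpha,\beta,\gamma,\delta$.

The original statement needs correction: its list of conditions on the indices
is incomplete, and on four hyperplanes of indices the rectangle characteristic
can be finite although the inequality fails. We prove the corrected statement,
in which the two-tailed characteristic gives an equivalence without exceptions
for $0<\alpha\le m$ and $0<\beta\le n$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Stein and Weiss \cite{StWe} extended the Hardy--Littlewood--Sobolev inequality
to power weights in 1958. Sawyer and Wang \cite[Theorem 7]{SaWa}, see also
\cite{SaWa2}, took up the same question for product fractional integrals, where
the kernel factors but the weights do not. Our aim is to give a simpler proof
of their theorem.

Let $m,n\ge1$ and $N=m+n$. We write $z=(x,y)$ and $\zeta=(u,t)$ for points of
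$\R^N=\R^m\times\R^n$, and set
\[
\Omega(z)=|x|^{\alpha-m}|y|^{\beta-n},\qquad I_{\alpha,\beta}f=\Omega*f,\qquad
w(z)=|z|^{-\gamma},\qquad v(z)=|z|^{\delta}.
\]
The problem is to decide for which $1<p,q<\infty$ and real
$\alpha,\beta,\gamma,\delta$ we have
\begin{equation}\label{norm}
\|w\,I_{\alpha,\beta}f\|_{q}\le C\|vf\|_{p},\qquad f\ge0,
\end{equation}
and to compare the answer with finiteness of the rectangle characteristic
\[
A=\sup_{R}A[R],\qquad
A[R]=a^{\alpha-m}b^{\beta-n}\Bigl(\int_R w^q\Bigr)^{\frac1q}
\Bigl(\int_R v^{-p'}\Bigr)^{\frac1{p'}},
\]
and of its two-tailed version
\[
\widehat A=\sup_R\, a^{\alpha-m}b^{\beta-n}\,
\|\widehat s_R\,w\|_q\,\|\widehat s_R\,v^{-1}\|_{p'},\qquad
\widehat s_R(z)=\Bigl(1+\frac{|x-c_I|}{a}\Bigr)^{\alpha-m}
\Bigl(1+\frac{|y-c_J|}{b}\Bigr)^{\beta-n}.
\]
Here $R=I\times J$, where $I\subset\R^m$ and $J\subset\R^n$ are cubes with sides
parallel to the axes, side lengths $a,b$ and centers $c_I,c_J$. Two quantities
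govern the answer:
\[
\Gamma=\frac1p-\frac1q,\qquad
\tau(r)=\max\Bigl\{\alpha-\frac mr,\ \beta-\frac nr,\ \alpha+\beta-\frac Nr\Bigr\}.
\]
Our results, stated formally in Theorem \ref{main}, are as follows.

\begin{enumerate}
\item The norm inequality \eqref{norm} holds if and only if
\begin{gather}
p\le q,\qquad \alpha>0,\qquad \beta>0,\label{C1}\\
\alpha+\beta=N\Gamma+\gamma+\delta,\qquad \alpha\ge m\Gamma,\qquad
\beta\ge n\Gamma,\label{C2}\\
\gamma>\tau(q'),\qquad \delta>\tau(p).\label{C3}
\end{gather}

\item When $0<\alpha\le m$ and $0<\beta\le n$, it holds if and only if $p\le q$
and $\widehat A<\infty$. We may replace $\widehat A$ by $A$ away from four
explicit hyperplanes of indices.
\end{enumerate}

This differs from the wording of \cite[Theorem 7]{SaWa}, which is false if taken
literally; see Examples \ref{endpoint} and \ref{outside}. Since we decide both
\eqref{norm} and the finiteness of $A$ for every choice of indices (Theorem
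\ref{main} and Proposition \ref{exact}), every valid case of that theorem is
included. Our comments on \cite{SaWa} and \cite{Wan} concern the arXiv texts,
which we have not compared with the journal versions.

We know of two earlier proofs. Sawyer and Wang compare $(v,w)$ with pairs of
product power weights, find the exponents of those weights by solving linear
systems under constraints, and iterate the $1$-parameter Stein--Weiss theorem.
This takes three cases according to the signs of $\gamma$ and $\delta$, and a
further argument when $\alpha=m$ or $\beta=n$. Wang \cite{Wan} treats any number
of factors. He splits the kernel into dyadic cones, applies a weighted theorem
of Sawyer and Wheeden \cite{SaWh} on each cone, and proves decay in the
eccentricity, with a separate treatment of balanced indices. Conditions
equivalent to \eqref{C3} for $\gamma,\delta>0$ already appear in \cite{Wan}.
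Cones are also used for $p=1$ by Sun and Wang \cite{SuWa}.

We leave the kernel and the weights intact. The main point (Lemma \ref{two}) is
that if $f$ is supported near the origin, then on the unit scale
$I_{\alpha,\beta}f$ is no larger in $L^q$ than $\|f\|_p$ times the fixed tail
\[
\widehat s(z)=(1+|x|)^{\alpha-m}(1+|y|)^{\beta-n}.
\]
The first condition in \eqref{C3} says precisely that
$(1+|z|)^{-\gamma}\widehat s\in L^q$ (Lemma \ref{tail}). It is necessary because
$I_{\alpha,\beta}$ maps a bump function to a function of size $\widehat s$.
Being a strict inequality, it survives a small decrease of $\gamma$, and this
gives geometric decay between dyadic shells. Duality does the rest.

The general tools are not new. Summation over dyadic shells is a standard way to
handle power weights and Herz spaces, see \cite{SoWe} and \cite{LuYa}, and local
estimates are combined with such a summation for multilinear Stein--Weiss forms
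in \cite{ZhYaWa}. Averaging local norms over translates comes from the theory of
amalgam spaces \cite{FoSt}. The iteration by Minkowski's inequality in Lemma
\ref{two}, and the kernel bound used in Subsection \ref{chars}, are standard and
both appear in \cite{SaWa}; the two-tailed characteristic goes back to
\cite{SaWh}. We give all of these arguments in full.

Throughout, functions are nonnegative, and implied constants depend only on the
dimensions and the exponents.

\section{$1$-parameter theory}

Let $I_\kappa$ denote convolution with $|x|^{\kappa-d}$ on $\R^d$, and let $B^d$
be the closed unit ball. We need only the following theorem of Hardy, Littlewood
and Sobolev; see \cite[Chapter V, Theorem 1]{Ste}.

\begin{theorem}\label{HLS}
If $1<p<q<\infty$, then $I_{d\Gamma}$ is bounded from $L^p(\R^d)$ to $L^q(\R^d)$.
\end{theorem}

\begin{lemma}\label{one}
Suppose $1<p\le q<\infty$, $\kappa>0$ and $\kappa\ge d\Gamma$. If $g$ is supported
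in $B^d$, then
\[
\|I_\kappa g\|_{L^q(x_0+B^d)}\lesssim(1+|x_0|)^{\kappa-d}\|g\|_p,\qquad x_0\in\R^d.
\]
\end{lemma}

\begin{proof}
Let $x\in x_0+B^d$ and $u\in B^d$. If $|x_0|\ge3$, then $|x-u|\approx1+|x_0|$, and
the claim follows from $\|g\|_1\lesssim\|g\|_p$. If $|x_0|<3$, then only the part
of the kernel in the ball of radius $5$ is involved. That part is integrable,
which suffices when $p=q$. When $p<q$ it is at most a constant times
$|\cdot|^{d\Gamma-d}$, and Theorem \ref{HLS} applies.
\end{proof}

\section{$2$-parameter theory}

Put $Q=B^m\times B^n$.

\begin{lemma}\label{two}
Suppose \eqref{C1} holds, $\alpha\ge m\Gamma$ and $\beta\ge n\Gamma$. If $f$ is
supported in $Q$ and $\eta\in\R$, then
\begin{equation}\label{key}
\bigl\|(1+|z|)^{-\eta}I_{\alpha,\beta}f\bigr\|_q\lesssim
\bigl\|(1+|z|)^{-\eta}\,\widehat s\,\bigr\|_q\,\|f\|_p .
\end{equation}
\end{lemma}

\begin{proof}
Let $h(x,t)=I_\alpha[f(\cdot,t)](x)$. Then $h(x,t)=0$ for $t\notin B^n$, and
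$I_{\alpha,\beta}f(x,y)=I_\beta[h(x,\cdot)](y)$. Fix $z_0=(x_0,y_0)$. We apply
Lemma \ref{one} in $\R^n$, then Minkowski's inequality (here $p\le q$), and then
Lemma \ref{one} in $\R^m$:
\begin{align*}
\|I_{\alpha,\beta}f\|_{L^q(z_0+Q)}
&\lesssim(1+|y_0|)^{\beta-n}\bigl\|\,\|h\|_{L^p_t}\bigr\|_{L^q_x(x_0+B^m)}\\
&\le(1+|y_0|)^{\beta-n}\bigl\|\,\|h\|_{L^q_x(x_0+B^m)}\bigr\|_{L^p_t}
\lesssim\widehat s(z_0)\,\|f\|_p .
\end{align*}
Multiply by $(1+|z_0|)^{-\eta}$, raise to the power $q$, and integrate over
$z_0\in\R^N$. Since $1+|z|\approx1+|z_0|$ for $z\in z_0+Q$, Tonelli's theorem gives
\eqref{key}.
\end{proof}

\begin{lemma}\label{tail}
For real $\alpha,\beta,\eta$, we have $(1+|z|)^{-\eta}\,\widehat s\in L^q$ if and
only if $\eta>\tau(q')$. In particular, $w\widehat s\in L^q$ implies
$\gamma>\tau(q')$.
\end{lemma}

\begin{proof}
Splitting $\R^N$ into the sets where $2^i\le1+|x|<2^{i+1}$ and
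$2^j\le1+|y|<2^{j+1}$ gives
\[
\bigl\|(1+|z|)^{-\eta}\,\widehat s\,\bigr\|_q^q\approx
\sum_{i,j\ge0}2^{q\left[i\left(\alpha-\frac m{q'}\right)
+j\left(\beta-\frac n{q'}\right)-\eta\max\{i,j\}\right]} .
\]
There are $2\ell+1$ pairs with $\max\{i,j\}=\ell$. Among them the exponent is
largest at one of the corners $(\ell,0)$, $(0,\ell)$, $(\ell,\ell)$, and its largest
value is $q\ell(\tau(q')-\eta)$. So the sum lies between
$\sum_\ell2^{q\ell(\tau(q')-\eta)}$ and $\sum_\ell(2\ell+1)2^{q\ell(\tau(q')-\eta)}$,
which proves the first assertion. The second follows because
$(1+|z|)^{-\gamma}\widehat s$ is locally bounded, and is comparable to
$w\widehat s$ for $|z|\ge1$.
\end{proof}

It is convenient to write \eqref{norm} in the equivalent form
\begin{equation}\label{form}
\Lambda(f,g):=\iint g(z)\,|z|^{-\gamma}\,\Omega(z-\zeta)\,|\zeta|^{-\delta}f(\zeta)
\,d\zeta\,dz\le C\|f\|_p\|g\|_{q'},
\end{equation}
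which has two evident symmetries.

\emph{Duality.} Exchanging $f$ and $g$ replaces $(p,q,\gamma,\delta)$ by
$(q',p',\delta,\gamma)$. This preserves $\Gamma$, $A$, $\widehat A$, \eqref{C1} and
\eqref{C2}, and exchanges the two conditions in \eqref{C3}.

\emph{Dilation.} Replacing $f$ and $g$ by $\lambda^{N/p}f(\lambda\,\cdot)$ and
$\lambda^{N/q'}g(\lambda\,\cdot)$ preserves their norms and multiplies $\Lambda(f,g)$
by $\lambda^{N\Gamma+\gamma+\delta-\alpha-\beta}$. This factor is $1$ when \eqref{C2}
holds.

\section{Statement of the theorem, and counterexamples}

\subsection{A two weight theorem for power weights}

\begin{theorem}\label{main}
Let $1<p,q<\infty$ and $\alpha,\beta,\gamma,\delta\in\R$, and consider the following
conditions:
\begin{enumerate}
\item[(1)] the norm inequality \eqref{norm} holds;
\item[(2)] $p\le q$ and $\widehat A<\infty$;
\item[($2'$)] $p\le q$, $A<\infty$, and
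\begin{equation}\label{planes}
\gamma\notin\Bigl\{\alpha-\frac m{q'},\ \beta-\frac n{q'}\Bigr\},\qquad
\delta\notin\Bigl\{\alpha-\frac mp,\ \beta-\frac np\Bigr\};
\end{equation}
\item[(3)] the indices satisfy \eqref{C1}, \eqref{C2} and \eqref{C3}.
\end{enumerate}
Then \textup{(1)} and \textup{(3)} are equivalent. If $0<\alpha\le m$ and
$0<\beta\le n$, then all four conditions are equivalent.
\end{theorem}

Note that \eqref{C1} and \eqref{C2} imply $\gamma+\delta\ge0$. Also, given the equality
in \eqref{C2},
\begin{equation}\label{loc}
\gamma>\alpha+\beta-\frac N{q'}\iff\delta p'<N,\qquad\qquad
\delta>\alpha+\beta-\frac Np\iff\gamma q<N .
\end{equation}
Thus \eqref{C3} amounts to local integrability of $w^q$ and $v^{-p'}$, together with
\begin{equation}\label{four}
\alpha-\frac m{q'}<\gamma,\qquad \beta-\frac n{q'}<\gamma,\qquad
\alpha-\frac mp<\delta,\qquad \beta-\frac np<\delta .
\end{equation}

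\subsection{Counterexamples}

In \cite[Theorem 7]{SaWa} it is asserted, for all real $\alpha$ and $\beta$, that
(1) is equivalent to ($2'$) without \eqref{planes}. It is also asserted that (1) is
equivalent to a shorter list: $p\le q$, the equality in \eqref{C2},
$\gamma+\delta\ge0$, the first two inequalities in \eqref{four} if
$\delta\ge0\ge\gamma$, and the last two if $\gamma\ge0\ge\delta$. Both equivalences
fail in the next example, as does the corresponding assertion about $A$ in
\cite[Theorem A*]{Wan}.

\begin{example}\label{endpoint}
Take $m=n=1$, $p=q=2$ and
$(\alpha,\beta,\gamma,\delta)=(\frac58,\frac14,\frac18,\frac34)$. The shorter list is
satisfied. For $R=I\times J$ we have
\[
\int_R|z|^{-\frac14}\le b\int_I|x|^{-\frac14}dx\lesssim a^{\frac34}b,\qquad
\int_R|z|^{-\frac32}\le\int_{\R\times J}|z|^{-\frac32}
\approx\int_J|y|^{-\frac12}dy\lesssim b^{\frac12},
\]
so that $A[R]\lesssim a^{-\frac38}b^{-\frac34}\cdot a^{\frac38}b^{\frac12}\cdot
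b^{\frac14}=1$. Yet for $f=\mathbf 1_{[0,1]^2}$ we have $vf\in L^2$, while
$w\,I_{\alpha,\beta}f\gtrsim x^{-\frac18}x^{-\frac38}=x^{-\frac12}$ on
$(2,\infty)\times(0,1)$. Hence \eqref{norm} fails.
\end{example}

The restriction on $\alpha$ and $\beta$ in the last sentence of Theorem \ref{main}
cannot be dropped either.

\begin{example}\label{outside}
Again take $m=n=1$ and $p=q=2$. If $\alpha=\beta=\gamma=\delta=0$, then $A=1$, but
$\Omega$ is not locally integrable and \eqref{norm} fails. If
$(\alpha,\beta,\gamma,\delta)=(\frac98,\frac38,\frac34,\frac34)$, then
$\tau(2)=\frac58$ and (3) holds, so \eqref{norm} holds. But $A=\widehat A=\infty$,
since $A[R]\gtrsim a^{\frac18}$ for $R=[0,a]\times[0,1]$ and $a\ge1$.
\end{example}

\section{Proof of Theorem \ref{main}}

\subsection{Sufficiency: $(3)\Longrightarrow(1)$}

Choose $\varepsilon>0$ with $\gamma-\varepsilon>\tau(q')$ and
$\delta-\varepsilon>\tau(p)$, and let $S_k=\{2^{k-1}\le|z|<2^k\}$ for
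$k\in\mathbb Z$. We claim that if $f$ is supported in $S_k$ and $g$ in $S_j$, then
\begin{equation}\label{decay}
\Lambda(f,g)\lesssim2^{-\varepsilon|j-k|}\|f\|_p\|g\|_{q'} .
\end{equation}
By duality we may assume $j\ge k$, and by dilation that $k=0$. Then
$|\zeta|^{-\delta}\approx1$ on $S_0\subset Q$, and
$|z|^{-\gamma}\approx2^{-\varepsilon j}(1+|z|)^{-(\gamma-\varepsilon)}$ on $S_j$.
H\"older's inequality, followed by Lemmas \ref{two} and \ref{tail} with
$\eta=\gamma-\varepsilon$, gives
\[
\Lambda(f,g)\lesssim2^{-\varepsilon j}
\bigl\|(1+|z|)^{-(\gamma-\varepsilon)}I_{\alpha,\beta}f\bigr\|_q\|g\|_{q'}
\lesssim2^{-\varepsilon j}\|f\|_p\|g\|_{q'},
\]
which is \eqref{decay}.

For general $f$ and $g$, put $f_k=f\mathbf 1_{S_k}$ and $g_k=g\mathbf 1_{S_k}$. By
\eqref{decay} and H\"older's inequality in $k$,
\[
\Lambda(f,g)\lesssim\sum_{\ell\in\mathbb Z}2^{-\varepsilon|\ell|}
\sum_{k\in\mathbb Z}\|f_k\|_p\|g_{k+\ell}\|_{q'}
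\lesssim\|f\|_p\Bigl(\sum_k\|g_k\|_{q'}^{p'}\Bigr)^{\frac1{p'}}
\le\|f\|_p\|g\|_{q'},
\]
where the last step uses $p'\ge q'$. This proves \eqref{form}.

\subsection{Necessity: $(1)\Longrightarrow(3)$}

We test \eqref{form} on the rectangles
\begin{equation}\label{rect}
R=[\rho,\rho+a)^m\times[\rho,\rho+b)^n,\qquad0<a,b\le\rho,
\end{equation}
on which $|z|\approx\rho$. A change of variables gives
$\int_R\int_R\Omega(z-\zeta)\,d\zeta\,dz=c\,a^{\alpha+m}b^{\beta+n}$, where
$c\in(0,\infty]$ does not depend on $R$ and is finite only if $\alpha,\beta>0$. Since
$\|\mathbf 1_R\|_p\|\mathbf 1_R\|_{q'}=(a^mb^n)^{1+\Gamma}$, taking
$f=g=\mathbf 1_R$ shows that $\alpha,\beta>0$ and
\begin{equation}\label{test}
a^{\alpha-m\Gamma}\,b^{\beta-n\Gamma}\,\rho^{-\gamma-\delta}\lesssim1,
\qquad0<a,b\le\rho .
\end{equation}
This implies \eqref{C2}: take $a=b=\rho$ arbitrary to get the equality, and let
$a\to0$ or $b\to0$ with the other two variables fixed to get the inequalities.

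Next let $R_k=[2^k,2^{k+1})^N$, and take
\[
f=\sum_{k=1}^L|R_k|^{-\frac1p}\mathbf 1_{R_k},\qquad
g=\sum_{k=1}^L|R_k|^{-\frac1{q'}}\mathbf 1_{R_k}.
\]
By dilation, the $L$ diagonal terms of $\Lambda(f,g)$ equal the same positive
constant. Hence $L\lesssim L^{1/p+1/q'}=L^{1+\Gamma}$ for all $L$, and so $p\le q$.

Finally, $x\mapsto\int_{[1,2)^m}|x-u|^{\alpha-m}du$ is positive, continuous, and
comparable to $|x|^{\alpha-m}$ at infinity, and similarly in $y$. Thus
$I_{\alpha,\beta}\mathbf 1_{R_0}\approx\widehat s$, and \eqref{norm} gives
$w\widehat s\in L^q$. Lemma \ref{tail} yields $\gamma>\tau(q')$, and duality yields
$\delta>\tau(p)$.

\subsection{The characteristics}\label{chars}

Now assume $0<\alpha\le m$ and $0<\beta\le n$.

$(1)\Longrightarrow(2)$. We already know that $p\le q$. For any $R=I\times J$,
\[
|x-u|\le a\Bigl(1+\frac{|x-c_I|}a\Bigr)\Bigl(1+\frac{|u-c_I|}a\Bigr),
\]
and similarly for $|y-t|$. Therefore
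$\Omega(z-\zeta)\ge a^{\alpha-m}b^{\beta-n}\,\widehat s_R(z)\,\widehat s_R(\zeta)$, and
\[
\Lambda(f,g)\ge a^{\alpha-m}b^{\beta-n}\Bigl(\int g\,\widehat s_R\,w\Bigr)
\Bigl(\int f\,\widehat s_R\,v^{-1}\Bigr).
\]
The supremum over $\|f\|_p=\|g\|_{q'}=1$ and over $R$ gives $\widehat A\le C$.

$(2)\Longrightarrow(2')$. Since $\widehat s_R\approx1$ on $R$, we have
$A\lesssim\widehat A$. For the unit cube centered at the origin,
$\widehat s_R=\widehat s$. Hence $w\widehat s\in L^q$ and $v^{-1}\widehat s\in L^{p'}$,
and Lemma \ref{tail} and its dual give \eqref{C3}, which contains \eqref{planes}.

$(2')\Longrightarrow(3)$. Condition \eqref{C1} holds by assumption. For the rectangles
\eqref{rect}, $A[R]$ is comparable to the left side of \eqref{test}, so \eqref{C2}
follows as before. Finiteness of $A$ also forces $w^q$ and $v^{-p'}$ to be locally
integrable. For $R=[0,a]^m\times[0,1]^n$ with $a\ge1$, we have
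$\int_Rw^q\gtrsim a^{m-\gamma q}$ (integrate over $x\in[a/2,a]^m$) and
$\int_Rv^{-p'}\gtrsim1$. So $A[R]\gtrsim a^{\alpha-m/q'-\gamma}$, and letting
$a\to\infty$ gives $\alpha-\frac m{q'}\le\gamma$. By \eqref{planes} this inequality is
strict. The other three inequalities in \eqref{four} follow by exchanging $x$ and $y$
and by duality. In view of \eqref{loc}, this proves \eqref{C3}, and the proof of
Theorem \ref{main} is complete. \qed

\section{Appendix}

Nothing in this section is needed for Theorem \ref{main}.

\subsection{Finiteness of the rectangle characteristic}

The next proposition shows what happens when \eqref{planes} fails. It is essentially
\cite[Theorem 8]{SaWa}, which is proved there by a long division into cases.

\begin{proposition}\label{exact}
Let $1<p,q<\infty$ and $\alpha,\beta,\gamma,\delta\in\R$. Then $A<\infty$ if and only
if \eqref{C2} holds, $\gamma q<N$, $\delta p'<N$, and, for both
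$(\kappa,d)=(\alpha,m)$ and $(\kappa,d)=(\beta,n)$,
\begin{equation}\label{ecc}
\kappa-d+\Bigl(\frac dq-\gamma\Bigr)_++\Bigl(\frac d{p'}-\delta\Bigr)_+\le0,
\quad\text{with strict inequality if }\gamma=\frac dq\text{ or }\delta=\frac d{p'} .
\end{equation}
\end{proposition}

\begin{proof}
The argument for $(2')\Longrightarrow(3)$ shows that \eqref{C2} and local
integrability are necessary for any indices, so we assume them. Then $A[R]$ is
invariant under dilations. Let $c$ stand for $\gamma q$ or $\delta p'$.

If $R$ is centered at the origin and $a\ge b=1$, then
\[
\int_R|z|^{-c}\approx1+\int_1^a r^{m-c-1}dr .
\]
This is comparable to $a^{(m-c)_+}$ if $c\ne m$, and to $1+\ln a$ if $c=m$. The case
$b\ge a=1$ is symmetric. So $A[R]$ is bounded on centered rectangles exactly when
\eqref{ecc} holds for both pairs.

Now let $R$ be arbitrary, at distance $\rho$ from the origin, and say $a\ge b$. If
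$\rho\ge a$, then
$A[R]\approx(a/\rho)^{\alpha-m\Gamma}(b/\rho)^{\beta-n\Gamma}\le1$. If $\rho<a$, let
$R^*$ be the translate of $R$ centered at the origin. Then
$\int_R|z|^{-c}\lesssim\int_{R^*}|z|^{-c}$. Indeed, for $c\ge0$ the integral does not
decrease when we center the sides one at a time, and for $c<0$ we have
$\int_R|z|^{-c}\lesssim a^{-c}|R|\lesssim\int_{R^*}|z|^{-c}$. Thus
$A[R]\lesssim A[R^*]$.
\end{proof}

On the hyperplane $\gamma=\alpha-\frac m{q'}$ the norm inequality always fails, whereas
\eqref{ecc} for $(\alpha,m)$ holds exactly when $\gamma<\frac mq$ and
$\delta>\frac m{p'}$. This is where Example \ref{endpoint} lies. The other three
hyperplanes are symmetric to this one.

\subsection{Any number of parameters}

The proof of Theorem \ref{main} also applies to the kernel
$\prod_{i=1}^k|x_i|^{\alpha_i-n_i}$ on $\R^N=\R^{n_1}\times\dots\times\R^{n_k}$, which
is the setting of \cite{Wan}. It shows that \eqref{norm} holds if and only if $p\le q$,
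$\alpha_i>0$ and $\alpha_i\ge n_i\Gamma$ for each $i$,
$\sum_i\alpha_i=N\Gamma+\gamma+\delta$, and \eqref{C3} holds with
\[
\tau(r)=\max_{\emptyset\ne E\subset\{1,\dots,k\}}\ \sum_{i\in E}
\Bigl(\alpha_i-\frac{n_i}r\Bigr).
\]
Apart from notation, two steps change. In Lemma \ref{two} we use Minkowski's
inequality $k-1$ times. In Lemma \ref{tail} the corners are the points
$\ell\,\mathbf 1_E$ with $E\ne\emptyset$, and there are at most $k(\ell+1)^{k-1}$
multi-indices with largest entry $\ell$. For $k=1$ we recover the theorem of Stein and
Weiss, together with its converse.

\end{document}
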